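\documentclass[12pt]{article}
\usepackage[top=1in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\dtv{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Space versus Error for Pseudo-Deterministic\\ Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

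\begin{document}

\maketitle

\begin{abstract}
Grossman, Gupta and Sellke \cite{GGS23} proved that pseudo-deterministic approximate counting of up to $N$ stream elements takes $\Omega(\log N)$ bits. We study the leading constant. With error probability $\eps$, we show that $(1-2\eps)^2\log N-O(\log\log N)$ bits are necessary and that $(1-\eps+o(1))\log N$ bits are sufficient. Thus the problem is asymptotically as expensive as exact counting if and only if $\eps\to0$, and at a fixed error the fraction of memory that can be saved is $\Theta(\eps)$. At the standard error $1/3$, we show that $\frac12\log N+O(\log\log N)$ bits suffice. Our proof also solves Shift Finding with $O(\log^2N)$ queries, answering a question of \cite{BKKS23}.
\end{abstract}

\section{Introduction}

Counting the elements of a stream of length at most $N$ exactly takes about $\log N$ bits of memory. (Throughout, $\log$ is to base $2$.) If a constant-factor estimate is enough, Morris's randomized counter \cite{Mor78} needs only $O(\log\log N)$ bits, but two runs on the same stream will often return different estimates. An algorithm is called \emph{pseudo-deterministic} if each input has a canonical answer which the algorithm returns with high probability. Goldwasser, Grossman, Mohanty and Woodruff \cite{GGMW20} asked whether a counter with this property can be as small as Morris's. Grossman, Gupta and Sellke \cite{GGS23} showed that it cannot: $\Omega(\log N)$ bits are needed.

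This leaves a large gap in the number of memory states. An exact counter has about $N$ states. The argument of \cite{GGS23} gives $N^{1/34}$ states when the error probability is $10^{-4}$, and a smaller power at error $1/3$, which it reaches by amplification. Are $N^{1-o(1)}$ states always necessary, so that a pseudo-deterministic counter is essentially no better than an exact one? We show that the answer is yes exactly when the error probability tends to zero.

\begin{theorem}[Informal]
The number of states needed for pseudo-deterministic approximate counting with error probability $\eps$ is at least $N^{(1-2\eps)^2-o(1)}$ and at most $N^{1-\eps+o(1)}$. For $\eps=1/3$ it is at most $N^{1/2+o(1)}$.
\end{theorem}

\noindent For example, at error $10^{-4}$ the exponent in the lower bound improves from $1/34$ to $0.9996$, and it cannot be improved beyond $0.9999$.

\paragraph{The Role of the Error Probability.}
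The error of a pseudo-deterministic algorithm can be reduced by taking the majority of several copies. This multiplies the space by a constant, so the error is invisible in an $\Omega(\log N)$ bound. It also raises the number of states to a power, so a proof aiming at the leading constant cannot use amplification. Our algorithms show that the dependence on the error is real.

\subsection{Related Work}

\paragraph{Prior Work on Approximate Counting in a Stream.}
Morris's counter was analyzed by Flajolet \cite{Fla85}, and Nelson and Yu \cite{NY22} found the optimal space for randomized approximate counting in terms of accuracy and failure probability. Our algorithms use a floating-point variant of the counter, in the style of Cs\H{u}r\"os \cite{Csu10}, as a clock.

\paragraph{Prior Work on Pseudo-Determinism.}
The notion is due to Gat and Goldwasser \cite{GG11}, and its study in streaming began with \cite{GGMW20}. The closest work to ours is \cite{GGS23}. We adopt its Markov chain formulation and two of its ideas: the state at a random time is likely to recur often, and a discrete intermediate value theorem locates a region where the canonical answer is balanced. We replace its periodic decomposition and Fourier analysis by an information-theoretic argument.

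Independently of \cite{GGS23}, Braverman, Krauthgamer, Krishnan and Sapir \cite{BKKS23} proved a lower bound of $\Omega(\sqrt{\log N/\log\log N})$ bits through a query problem that they call Shift Finding. For a constant approximation factor they solved it with $O(\sqrt N)$ queries, announced an improvement to $O(N^{1/3}\log N)$, and asked whether polylogarithmically many suffice. We are not aware of a lower bound for counting that improves on \cite{GGS23}, or of an earlier algorithm that beats $\log N$ bits by a constant factor.

\paragraph{Sources of the Techniques.}
Counting modulo a randomly chosen modulus is a familiar device for unary probabilistic automata \cite{MPP01}. Its combination with a probabilistic clock goes back to Freivalds and is used in \cite{AF98} to recognize a single word of length $N$ with polylogarithmically many states. In the lower bound we use the classical facts that maximal correlation is a second-order form of a strong data processing inequality \cite{AG76,AGKN13}, that it tensorizes \cite{Wit75}, and that slow entropy growth forces a random walk to be almost invariant \cite{KV83}. We prove the versions that we need. Passing to the extremizer of an entropy functional is in the spirit of \cite{GGMT25}.

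\subsection{Main Result}

A streaming algorithm is \emph{pseudo-deterministic with error $\eps\in[0,1/2)$} if there is a function $F$ such that, on every stream $x$, it outputs $F(x)$ with probability at least $1-\eps$. We call $F$ the \emph{canonical function}. For counting, a stream is described by its length $t$.

\begin{definition}[Approximate Threshold Problem \cite{GGS23}]
Let $N<M$. A pseudo-deterministic algorithm with outputs in $\{0,1\}$ solves the $(N,M)$-approximate threshold problem if $F(t)=1$ for $t\le N$ and $F(t)=0$ for $t\ge M$.
\end{definition}

The values of $F$ between $N$ and $M$ are up to the algorithm, but it must be pseudo-deterministic there too. Our lower bound is uniform in $M$ and $\eps$.

\begin{theorem}
\label{thm:lower}
For all $2\le N<M$ and $\eps\in[0,1/2)$, a pseudo-deterministic algorithm with error $\eps$ for the $(N,M)$-approximate threshold problem uses at least
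\[
(1-2\eps)^2\log N-7\log\log N-O(1)
\]
bits of space.
\end{theorem}

\begin{theorem}
\label{thm:upper}
Fix $\lambda\in(0,1]$, let $N$ be sufficiently large, and let $M\ge(1+\lambda)N$. The $(N,M)$-approximate threshold problem can be solved pseudo-deterministically:
\begin{enumerate}[label=(\alph*)]
\item with any error $\eps\in[0,1/2)$, in $(1-\eps)\log N+O(\sqrt{\log N\log\log N})$ bits;
\item with error $\frac{k-1}{2k-1}$, for any fixed integer $k\ge2$, in $\frac1k\log N+O(\log\log N)$ bits.
\end{enumerate}
The implied constants depend only on $\lambda$ and, in (b), on $k$.
\end{theorem}

\begin{corollary}
\label{cor:counting}
Fix $A>1$, and let $S(N,\eps)$ be the space needed to approximate the length of a stream of at most $N$ elements within a factor $A$, pseudo-deterministically with error $\eps$. Then $S(N,\eps)$ obeys the bounds of Theorems~\ref{thm:lower} and~\ref{thm:upper}, with constants that may depend on $A$. In particular:
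\begin{enumerate}[label=(\roman*)]
\item For fixed $\eps$, we have $\eps-o(1)\le 1-S(N,\eps)/\log N\le4\eps(1-\eps)+o(1)$.
\item For a sequence $\eps_N$, we have $S(N,\eps_N)=(1-o(1))\log N$ if and only if $\eps_N\to0$.
\item For a sequence $\eps_N$, we have $S(N,\eps_N)=o(\log N)$ if and only if $\eps_N\to1/2$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not determine the exact leading constant at any fixed $\eps\in(0,1/2)$. At $\eps=1/3$ our bounds place it between $1/9$ and $1/2$. As $\eps\to1/2$ they place it between $(1-2\eps)^2$ and $O(1-2\eps)$.
\end{remark}

One of our lemmas also answers the question of \cite{BKKS23}. We state their problem with the roles of $0$ and $1$ exchanged.

\begin{theorem}[Shift Finding]
\label{thm:shift}
Let $2\le N<M$, and let $F:\bbZ\to\{0,1\}$ be a known function with $F(t)=1$ for $t\le N$ and $F(t)=0$ for $t\ge M$. An unknown $s\in\{0,\dots,N\}$ can be found deterministically with $O(\log^2N)$ adaptive queries of the form $F(s+y)$, where $0\le y<M$.
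\end{theorem}

\subsection{Markov Chain Formulation}
\label{subsec:markov}

As in \cite{GGS23}, space means the memory carried from one stream element to the next. An algorithm with $b$ bits is then a time-homogeneous Markov chain on at most $2^b$ states, whose output is a function of its state.

\begin{definition}
Let $\cM$ be a Markov chain $x_0,x_1,\dots$ on a set $V$ of $n$ states, let $U\subseteq V$, and put $p(t)=\bbP[x_t\in U]$. We call $(\cM,U)$ an \emph{$(N,M,\eps)$-solution} if there is $F:\bbZ\to\{0,1\}$ with $F(t)=1$ for $t\le N$ and $F(t)=0$ for $t\ge M$, such that
\begin{equation}
\label{eq:pd}
|p(t)-F(t)|\le\eps\qquad\text{for all }t\ge0.
\end{equation}
\end{definition}

Theorem~\ref{thm:lower} follows by taking logarithms in the next statement.

\begin{theorem}
\label{thm:markov}
There is an absolute constant $c>0$ such that, for all $2\le N<M$ and $\eps\in[0,1/2)$, every $(N,M,\eps)$-solution has
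\[
n\ge c\,\frac{N^{(1-2\eps)^2}}{(\log N)^{7}}.
\]
This holds even if \eqref{eq:pd} is assumed only for $0\le t\le M+N$.
\end{theorem}

Our algorithms will start in a random state and will choose at random between two outputs, with probabilities that depend on the state. This costs only $O(1)$ extra bits: add a start state, and store the output choice in a bit that is resampled at every step.

\section{Technical Overview}

\subsection{Illustrative Examples}

\paragraph{Example 1: Two Primes.}
Let $q_1,q_2$ be distinct primes of order $\sqrt N$ with product $Q\approx N$. By the Chinese remainder theorem, $t/Q\equiv\theta_1+\theta_2\pmod 1$, where $\theta_i\in[0,1)$ depends only on $t\bmod q_i$. Put $s=t/Q-2$. Then $s-\theta_1-\theta_2$ is an integer, and we declare the canonical answer to be $0$ when this integer is nonnegative. The answer is $1$ for $s<0$ and $0$ for $s\ge1$.

For $s\in[0,1]$, imagine an algorithm that knows $s$ and one randomly chosen $\theta_i$, and outputs $0$ with probability $(2+s-2\theta_i)/3$. Overall it outputs $0$ with probability
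\[
\frac{2+(s-\theta_1-\theta_2)}{3},
\]
which is at least $2/3$ or at most $1/3$ according to the canonical answer. The formula is affine in $s$, so an unbiased estimate of $s$ from a Morris counter serves as well as $s$ itself, except near the endpoints of $[0,1]$. Section~\ref{subsec:one-prime} deals with the endpoints and obtains error $1/3$ with $O(\sqrt N\log^4N)$ states.

\paragraph{Example 2: Testing Equality.}
The function $F(t)=\one[t=N]$ can be computed with polylogarithmically many states, by counting modulo a small random prime and keeping a rough clock \cite{AF98}. Yet all shifts of this function are distinct. A lower bound therefore cannot rest only on the memory distinguishing any two times. What sets a threshold function apart is that, for a suitable random time, its value is close to a fair coin. The difficulty is to find such a random time about which the memory knows very little.

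\subsection{Proof Outline}

We outline the lower bound, ignoring polylogarithmic factors.

\paragraph{Return Times as Additive Noise.}
A typical state $v$ of an $n$-state chain recurs about $N/n$ times within $N$ steps. Deleting a random number of excursions from $v$ changes the elapsed time but not the current state. So the output at time $t$ can be simulated from $v$ and $t-Y$, where the noise $Y$ has entropy at least about $\log(N/n)$. This noisy channel reveals only about $\log n$ bits of an input $X\le N$. We can also take the noise to be a sum of $j$ independent pieces, each of this kind.

\paragraph{An Extremal Input Distribution.}
Suppose that $\log n$ is noticeably less than $\alpha\log N$. We choose the law of $X$ to maximize $\alpha$ times its entropy minus the information that the channel reveals. The second-order condition at the maximum says that no function of $X$ has squared correlation above $\alpha$ with a function of the channel output. The same then holds for functions of $j$ independent copies of $X$, when each copy receives its own piece of the noise.

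\paragraph{A Balanced Query.}
We know almost nothing about the extremal law. However, a sum $B$ of $j$ copies of $X$ has entropy only $O(\log N)$, so for polylogarithmic $j$ its law is almost invariant under some nonzero shift. Moving along multiples of this shift, we find $y$ such that $F(y+B)$ is nearly a fair coin. The algorithm predicts this coin with correlation about $1-2\eps$, which forces $\alpha$ to be at least about $(1-2\eps)^2$.

\section{Proof of Theorem~\ref{thm:markov}}
\label{sec:lower}

Entropy and mutual information are measured in nats. By decreasing $c$ we may assume that $N$ is large. Set $\delta=1-2\eps$ and $\ell=\ln N$, and define
\[
\eta=\frac1\ell,\qquad j=\lceil8\ell^3\rceil,\qquad D=\Big\lfloor\frac N{3j}\Big\rfloor,\qquad R=\Big\lfloor\frac{\eta D}{jn}\Big\rfloor,\qquad\alpha=\delta^2-6\eta.
\]
If $\alpha\le0$ then $N^{\delta^2}\le e^6$, and if $R=0$ then $n>\eta D/j=\Omega(N/\ell^7)$. In both cases we are done, so assume $\alpha>0$ and $R\ge1$. We will derive a contradiction from
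\begin{equation}
\label{eq:assume}
\alpha\ln D\ge\ln(8jn/\eta)+1.
\end{equation}
This suffices, because the failure of \eqref{eq:assume} gives
\[
n>\frac{\eta}{8ej}D^\alpha\ge\frac{\eta}{8ej}\cdot\frac{e^{-6}N^{\delta^2}}{6j}=\Omega\big(N^{\delta^2}/\ell^7\big).
\]

\subsection{Return Times as Additive Noise}

For $v\in V$ and $t\ge0$, let $f_v(t)\in[0,1]$ be the probability that the chain started at $v$ is in $U$ after $t$ steps.

\begin{lemma}
\label{lem:noise}
There are an integer $0\le t_0<D$, a random state $v$, and random variables $Y_1,\dots,Y_j\in\{0,\dots,D\}$ that are i.i.d.\ conditionally on $v$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\bbP[Y_1=y\mid v]\le2/R$ for all $y$.
\item For all $t\ge(j+1)D$,
\[
\big|p(t)-\bbE f_v(t-t_0-Y_1-\dots-Y_j)\big|\le\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bbP_v$ for the law of the chain started at $v$, and $\tau_r\in\bbZ_{\ge0}\cup\{\infty\}$ for the time of its $r$-th return to $v$, with $\tau_0=0$.

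In a trajectory $x_0,\dots,x_{D-1}$, call a time \emph{late} if the state at that time occurs fewer than $R$ more times in the trajectory. Each state accounts for at most $R$ late times. Hence some $t_0<D$ is late with probability at most $nR/D\le\eta/j$. Let $v$ have the law of $x_{t_0}$. The Markov property gives
\begin{equation}
\label{eq:recurrent}
\bbE\,\bbP_v[\tau_R>D]\le\eta/j,\qquad p(t)=\bbE f_v(t-t_0)\quad(t\ge t_0).
\end{equation}

Given $v$, let $Y_1',\dots,Y_j'$ be independent copies of $\tau_r$, where $r$ is uniform in $\{0,\dots,R-1\}$ and independent of the chain. Put $Y_i=Y_i'$ if $Y_i'\le D$. Otherwise draw $Y_i$ uniformly from $\{0,\dots,R-1\}$. For each finite $y$ the events $\{\tau_r=y\}$, $r\geq0$, are disjoint, so $\bbP[Y_i'=y\mid v]\le1/R$. This proves (i).

For (ii), fix $v$ and draw $r_1,\dots,r_j$ independently and uniformly from $\{0,\dots,R-1\}$. Run the chain from $v$ for $r_1$ returns, then for $r_2$ further returns, and so on. Let $E$ be the event that each of these $j$ stretches lasts at most $D$ steps. On $E$, their lengths are distributed as $(Y_i')_{i\le j}$ on the event $\{\max_iY_i'\le D\}$, and the last stretch ends in state $v$ at a time at most $jD\le t-t_0$. By the strong Markov property,
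\[
\bbP_v[x_{t-t_0}\in U,\ E]=\bbE\Big[f_v\Big(t-t_0-\sum_iY_i\Big)\one\big[\max_iY_i'\le D\big]\;\Big|\;v\Big].
\]
Removing the restriction increases each side by a number between $0$ and $\bbP_v[E^c]$, and $\bbP_v[E^c]\le j\,\bbP_v[\tau_R>D]$. Averaging over $v$ and applying \eqref{eq:recurrent} proves (ii).
\end{proof}

\subsection{An Extremal Input Distribution}

Let $X\in\{0,\dots,D-1\}$ have law $\mu$ and be independent of $(v,Y_1)$. Put $Z=X-Y_1$, and regard $W=(v,Z)$ as the output of a channel with input $X$. The variable $Z$ takes at most $2D$ values, and $H(Y_1\mid v)\ge\ln(R/2)$ by Lemma~\ref{lem:noise}(i). Since $R\ge\eta D/(2jn)$, for every $\mu$ we have
\begin{equation}
\label{eq:capacity}
I(X;W)=H(Z\mid v)-H(Y_1\mid v)\le\ln(4D/R)\le\ln(8jn/\eta).
\end{equation}

\begin{lemma}
\label{lem:extremal}
There is a law $\mu$ with $H(\mu)\ge1$ such that every function $g$ with $\bbE g(X)=0$ satisfies
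\begin{equation}
\label{eq:maxcorr}
\bbE\big[\bbE[g(X)\mid W]^2\big]\le\alpha\,\bbE[g(X)^2].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ maximize the continuous function
\[
\Phi(\mu)=\alpha H(X)-I(X;W)=\alpha H(X)-H(W)+H(W\mid X)
\]
over all laws on $\{0,\dots,D-1\}$. By \eqref{eq:assume} and \eqref{eq:capacity}, the uniform law has $\Phi\ge1$. Hence $H(\mu)\ge\Phi(\mu)\ge1$.

For $|s|$ small, $\mu_s=(1+sg)\mu$ is again a probability law. Replacing $\mu$ by $\mu_s$ multiplies the law of $W$ by $1+s\bar g$, where $\bar g=\bbE[g(X)\mid W]$. At $s=0$ the second derivative of $H(X)$ is $-\bbE[g^2]$, and that of $H(W)$ is $-\bbE[\bar g^2]$. The term $H(W\mid X)$ is affine in $s$. Maximality of $\mu$ now gives
\[
0\ge\frac{d^2}{ds^2}\Phi(\mu_s)\Big|_{s=0}=-\alpha\,\bbE[g^2]+\bbE[\bar g^2].\qedhere
\]
\end{proof}

Fix this $\mu$. Let $X_1,\dots,X_j$ be i.i.d.\ with law $\mu$ and independent of $(v,Y_1,\dots,Y_j)$, and put $Z_i=X_i-Y_i$. The $j$ uses of the channel share the same $v$, so they are not independent. The usual tensorization argument survives this.

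\begin{lemma}
\label{lem:tensor}
For every real function $G=G(X_1,\dots,X_j)$ and every $[0,1]$-valued function $\phi=\phi(v,Z_1,\dots,Z_j)$,
\[
\Cov(G,\phi)\le\tfrac12\sqrt{\alpha\Var G}.
\]
\end{lemma}

\begin{proof}
Let $\cH=L^2(\mu)$, and let $\cH_0$ be its subspace of mean-zero functions. For a fixed value of $v$, let $K_v$ send $g\in\cH$ to its conditional expectation given $Z$, and put $T_v=K_v^*K_v$. Then $T_v$ is self-adjoint, $0\preceq T_v\preceq I$, and $T_v1=1$. In particular $T_v$ preserves $\cH_0$. Inequality \eqref{eq:maxcorr} says that
\begin{equation}
\label{eq:operator}
\bbE\langle g,T_vg\rangle\le\alpha\|g\|^2\qquad(g\in\cH_0).
\end{equation}

We may assume $\bbE G=0$. Put $\bar G=\bbE[G\mid v,Z_1,\dots,Z_j]$. The pairs $(X_i,Z_i)$ are i.i.d.\ given $v$, so $\bbE[\bar G^2]=\bbE\langle G,T_v^{\otimes j}G\rangle$. Write $G=\sum_iG_i$ as its sum of martingale differences, so that
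\[
G_i\in\cH^{\otimes(i-1)}\otimes\cH_0\otimes(\bbR1)^{\otimes(j-i)}.
\]
These subspaces are orthogonal and each is preserved by $T_v^{\otimes j}$. Moreover $T_v^{\otimes j}\preceq T_v^{(i)}$, where $T_v^{(i)}$ applies $T_v$ in coordinate $i$ only. Using \eqref{eq:operator} in coordinate $i$ with the other coordinates held fixed, we get
\[
\bbE[\bar G^2]=\sum_i\bbE\langle G_i,T_v^{\otimes j}G_i\rangle\le\sum_i\bbE\langle G_i,T_v^{(i)}G_i\rangle\le\alpha\sum_i\|G_i\|^2=\alpha\Var G.
\]
Finally, $\Cov(G,\phi)=\bbE[\bar G\,(\phi-\frac12)]\le\frac12\bbE[\bar G^2]^{1/2}$.
\end{proof}

\subsection{A Balanced Query}

The last ingredient does not involve the Markov chain. Its proof is in Section~\ref{sec:balanced}.

\begin{lemma}
\label{lem:balanced}
Let $j,D\ge2$ be any integers. Let $X_1,\dots,X_j$ be i.i.d.\ in $\{0,\dots,D-1\}$ with $\kappa=\bbP[X_1\ne X_2]>0$, and let $B=X_1+\dots+X_j$. Suppose $F:\bbZ\to\{0,1\}$ equals $1$ at all sufficiently negative integers and $0$ at all sufficiently positive integers. Then there is $y\in\bbZ$ such that
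\[
\Var F(y+B)\ge\frac14\Big(1-\frac{2\ln(jD)}{\kappa j}\Big).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:markov}}]
Let $\mu_{\max}$ be the largest atom of $\mu$. We have
\[
1\le H(\mu)\le\ln2+(1-\mu_{\max})\ln D,
\]
so $\kappa\ge1-\mu_{\max}\ge1/(4\ell)$. Since $jD\le N$ and $j\ge8\ell^3$, Lemma~\ref{lem:balanced} provides $y$ such that $G=F(y+B)$ has
\[
\Var G\ge(1-\eta)/4.
\]
In particular $G$ takes both values. Therefore $y>N-jD\ge(j+1)D$ and $y<M$, and all values of $y+B$ lie in $[(j+1)D,\,M+N]$.

Now take
\[
\phi=f_v(y-t_0+Z_1+\dots+Z_j)=f_v(y+B-t_0-Y_1-\dots-Y_j).
\]
By Lemma~\ref{lem:noise}(ii) and \eqref{eq:pd}, $\bbE[\phi\mid X_1,\dots,X_j]$ is within $\eps+\eta$ of $G$. Since $G$ is Boolean,
\[
\Cov(G,\phi)=\Var G\cdot\big(\bbE[\phi\mid G=1]-\bbE[\phi\mid G=0]\big)\ge(\delta-2\eta)\Var G.
\]
Here $\delta>2\eta$ because $\alpha>0$. Comparing with Lemma~\ref{lem:tensor} yields
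\[
\alpha\ge4(\delta-2\eta)^2\Var G\ge(1-\eta)(\delta-2\eta)^2\ge\delta^2-5\eta,
\]
contrary to the definition of $\alpha$. So \eqref{eq:assume} is false, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

Fix $\lambda\in(0,1]$ and let $N$ be large. With a view to Corollary~\ref{cor:counting}, we build one chain that serves all thresholds up to $N$.

\begin{definition}
A Markov chain is an \emph{all-thresholds counter with error $\eps'$} if, for every real $T\in[1,N]$, there are a function $F_T:\bbZ_{\ge0}\to\{0,1\}$ and a randomized output rule such that:
\begin{enumerate}[label=(\roman*)]
\item $F_T(t)=1$ for $t\le T$, and $F_T(t)=0$ for $t\ge(1+\lambda)T$.
\item For all $t\ge0$, the rule applied to the state at time $t$ returns $F_T(t)$ with probability at least $1-\eps'$.
\end{enumerate}
\end{definition}

\subsection{Clocks and Residues}

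\begin{lemma}
\label{lem:clock}
For $\gamma\in(0,1/2]$ there is a nondecreasing Markov chain $C_t$ with $C_0=0$ and $C_1=1$, on a set of $O(\gamma^{-2}\log^2N)$ integers in $[0,20N]$, such that for $0\le t\le4N$,
\[
\bbP\big[|C_t-t|>\gamma t\big]\le N^{-5},\qquad|\bbE C_t-t|\le tN^{-5}.
\]
\end{lemma}

\begin{proof}
Let $a=\gamma^2/(40\ln N)$ and $g(y)=1+\lfloor ay\rfloor$. From a state $y\le8N$, move to $y+g(y)$ with probability $1/g(y)$ and otherwise stay. A state above $8N$ is absorbing. Since $g(y)\ge\max(1,ay)$, the number of states visited is $O(a^{-1}\log N)$.

We use Freedman's inequality \cite{Fre75}: if a martingale starts at $0$, has increments at most $b$ in absolute value, and has total conditional variance at most $\Sigma$, then its final value has absolute value at least $x$ with probability at most $2\exp(-x^2/(2\Sigma+2bx/3))$.

Fix $1\le t\le4N$ and consider $C_u-u$ for $u\le t$, stopped when $C_u$ first exceeds $2t$. This is a martingale. From state $y$ its increment is $0$ if $g(y)=1$, and is $g(y)-1$ or $-1$ otherwise. So both the absolute value of the increment and its conditional variance are at most $g(y)-1\le2at$. If the martingale is stopped, its value exceeds $t$. Hence
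\[
\bbP\big[|C_t-t|>\gamma t\big]\le2\exp\big(-\gamma^2/(6a)\big)\le N^{-5}.
\]
For the second claim, the expected increment of $C$ is $1$ until absorption and $0$ afterwards, and absorption by time $t$ implies $|C_t-t|>\gamma t$.
\end{proof}

Choose distinct primes $q_1,\dots,q_k\in[N^{1/k},2N^{1/k}]$. We only use $k\le\sqrt{\log N}$, so they exist by the prime number theorem. Let $Q=q_1\cdots q_k\ge N$, and let $u_i$ be the inverse of $Q/q_i$ modulo $q_i$. Then $\sum_iu_i/q_i\equiv1/Q\pmod1$.

Given $K\ge1$ and a threshold $T\in[1,N]$, set
\[
m=\Big\lceil\frac{(K+2)Q}{\lambda T}\Big\rceil,\qquad m_0=\Big\lceil\frac{mT}Q\Big\rceil+1.
\]
At time $t$, define the rescaled time and the phases
\[
s=\frac{mt}Q-m_0,\qquad\theta_i=\Big\{\frac{mtu_i}{q_i}\Big\},\qquad\Theta=\theta_1+\dots+\theta_k,
\]
where $\{\cdot\}$ is the fractional part. The phase $\theta_i\in[0,1-1/q_i]$ can be computed from $t\bmod q_i$. By construction,
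\begin{equation}
\label{eq:integer}
s-\Theta\in\bbZ,
\end{equation}
and
\begin{equation}
\label{eq:ends}
s\le-1\ \text{ if }t\le T,\qquad s\ge K\ \text{ if }t\ge(1+\lambda)T.
\end{equation}

A \emph{clock of accuracy $w\in(0,1]$} is the chain of Lemma~\ref{lem:clock} with $\gamma=\lambda w/(8(K+2))$. It does not depend on $T$, and it gives the estimate $\hat s=mC_t/Q-m_0$ of $s$. Call the estimate \emph{good} if
\[
|\hat s-s|\le w\qquad\text{or}\qquad\min(s,\hat s)\ge K-w.
\]
At every time, the estimate is good with probability at least $1-N^{-5}$. For $t\le4T$ the first alternative holds with this probability, because $m/Q\le2(K+2)/(\lambda T)$. For $t>4T$ the second does, by monotonicity of the clock and the case $t=\lfloor4T\rfloor$.

\subsection{Omitting a Few Primes}

For part (a) we cut the space of phases into cells and switch the canonical answer on one cell at a time. By \eqref{eq:integer}, each cell is unvisited for long stretches of time. We switch it during such a stretch, so that a rough clock is enough.

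\begin{proposition}
\label{prop:sweep}
For $1\le r<k\le\sqrt{\log N}$, there is an all-thresholds counter with error $r/k+N^{-5}$ and $k^{O(k)}N^{1-r/k}\log^2N$ states.
\end{proposition}

\begin{proof}
Let $L=4k$ and $K=L^k+1$. The \emph{cell} at time $t$ is $d=(\lfloor L\theta_1\rfloor,\dots,\lfloor L\theta_k\rfloor)\in\{0,\dots,L-1\}^k$. Give each cell the switching time
\[
\sigma(d)=\sum_{i=1}^kd_iL^{k-i}+\Big\{\frac12+\frac1L\sum_{i=1}^kd_i\Big\}\in[0,L^k).
\]
The function $\sigma$ is strictly increasing for the lexicographic order. Define $F_T(t)=\one[s<\sigma(d)]$. By \eqref{eq:ends} it has the required values for $t\le T$ and $t\ge(1+\lambda)T$.

By \eqref{eq:integer}, modulo $1$ the number $s$ lies in $\frac1L\sum_id_i+[0,\frac14)$, while $\sigma(d)$ equals $\frac1L\sum_id_i+\frac12$. Thus $|s-\sigma(d)|>1/4$ at all times. If $\hat s$ is a good estimate from a clock of accuracy $1/5$, it follows that $F_T(t)=\one[\hat s<\sigma(d)]$.

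The chain starts by choosing $J\subset\{1,\dots,k\}$ uniformly among the $k$ cyclic intervals of length $k-r$. It stores $J$, the residues $t\bmod q_i$ for $i\in J$, and an independent clock of accuracy $1/5$. This takes at most $k(2N^{1/k})^{k-r}\cdot O(K^2\log^2N)$ states, as claimed.

To answer, find the lexicographically first cell $e$ with $\sigma(e)>\hat s$, and output $0$ if there is none. Otherwise, output $1$ if $(d_i)_{i\in J}\ge(e_i)_{i\in J}$ lexicographically, with the indices in increasing order, and output $0$ if not.

Condition on a good value of $\hat s$. If $e$ does not exist, the answer is right. If it does, $F_T(t)=1$ exactly when $d\ge e$. The answer is then right if $d=e$, or if $J$ contains the first index at which $d$ and $e$ differ. This index is independent of $J$, so it is omitted with probability $r/k$.
\end{proof}

\subsection{Keeping One Prime}
\label{subsec:one-prime}

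For part (b) we generalize Example 1. To reach the stated error exactly, we need a little slack to pay for failures of the clock. The small correction terms in \eqref{eq:corner} below provide it.

\begin{proposition}
\label{prop:one}
Fix $k\ge2$ and let $\eps=\frac{k-1}{2k-1}$. There is an all-thresholds counter with error $\eps-1/N$ and $O(N^{1/k}\log^4N)$ states.
\end{proposition}

\begin{proof}
Put $K=k$, $b=1/(4k)$, $w=b/8$ and $q=\max_iq_i$. Define $F_T(t)=0$ if $\Theta\le s$, and $F_T(t)=1$ otherwise. In the latter case $\Theta\ge s+1$ by \eqref{eq:integer}. Since $0\le\Theta<k$, \eqref{eq:ends} gives the required values of $F_T$.

The chain chooses $i\in\{1,\dots,k\}$ uniformly. It stores $i$, the residue $t\bmod q_i$, and two independent clocks of accuracy $w$, with estimates $\tilde s$ and $\hat s$. The number of states is as claimed. The first estimate selects an output rule and the second is used inside that rule.

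The problem has a reflection symmetry. Let $s^*=\sum_i(1-1/q_i)-1$, so that $1/2<s^*<k-1$ for large $N$. Put $s'=s^*-s$ and $\theta_i'=1-1/q_i-\theta_i\in[0,1-1/q_i]$. Then $s'-\sum_i\theta_i'=\Theta-s-1$ is an integer, and it is nonnegative exactly when $F_T(t)=1$. So a rule that works on a range of $s$ yields one on the reflected range, by using $\theta_i'$ and $s^*-\hat s$ and negating the output. In particular, $F_T(t)=1$ when $s<0$, and $F_T(t)=0$ when $s>s^*$.

We describe two rules by the probability $\pi_i$ of outputting $0$, truncated to $[0,1]$ if necessary. Each is used only when $s<K$, hence $t<2T$. In this range Lemma~\ref{lem:clock} gives $|\bbE\hat s-s|=O(N^{-5})$ and $|\hat s|=O(N)$, and $|\hat s-s|\le w$ except with probability $N^{-5}$. Each $\pi_i$ will be affine in $\hat s$ with bounded coefficients, and will lie in $[0,1]$ when $|\hat s-s|\le w$. Consequently the probability of outputting $0$ is $\pi+O(N^{-4})$, where $\pi$ is the value of $\frac1k\sum_i\pi_i$ at $\hat s=s$.

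\medskip
\noindent\emph{The middle rule, for $b/2\le s\le s^*-b/2$.} Let
\[
\pi_i=\frac12+\frac{\hat s+\frac12-k\theta_i}{2k-1-b/2}.
\]
If $|\hat s-s|\le w$ then $b/4\le\hat s\le k-1-b/4$, so $\pi_i\in[0,1]$. We have
\[
\pi-\frac12=\frac{s+\frac12-\Theta}{2k-1-b/2}.
\]
The numerator is at least $1/2$ if $F_T(t)=0$ and at most $-1/2$ if $F_T(t)=1$. Since $\frac12-\eps=\frac1{2(2k-1)}$, the error of this rule is at most $\eps-\Omega(1)$.

\medskip
\noindent\emph{The endpoint rule, for $-1/2\le s\le b$.} Let
\begin{equation}
\label{eq:corner}
\pi_i=\frac k{2k-1}\,\one[\theta_i\le b]\Big(1+\frac{\hat s-k\theta_i}{10}+\frac1{20q}\Big).
\end{equation}
If $|\hat s-s|\le w$ and $\theta_i\le b$ then $|\hat s-k\theta_i|\le1$. As $\frac k{2k-1}\le\frac23$, we get $\pi_i\in[0,1]$.

Suppose $F_T(t)=0$. Then $s-\Theta$ is an integer in $[0,b]$, so $\Theta=s$ and every $\theta_i$ is at most $b$. Thus
\[
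\pi=(1-\eps)\Big(1+\frac1{20q}\Big).
\]
Suppose instead $F_T(t)=1$. Then $\Theta\ge s+1\ge1/2>kb$, so the set $I=\{i:\theta_i\le b\}$ has at most $k-1$ elements. If $|I|\le k-2$, we use that the last factor in \eqref{eq:corner} is at most $1+\frac1{2k}$ at $\hat s=s$ to get $\pi\le\frac{k-3/2}{2k-1}$. If $|I|=k-1$, write $\Theta_I=\sum_{i\in I}\theta_i$. The remaining phase is at most $1-1/q$, so $s\le\Theta-1\le\Theta_I-1/q$. Hence
\[
\sum_{i\in I}(s-k\theta_i)\le(k-1)(\Theta_I-1/q)-k\Theta_I\le-\frac{k-1}q,
\]
which gives $\pi\le\eps(1-\frac1{20q})$. In every case the error is at most $\eps-\frac1{60q}+O(N^{-4})$.

\medskip
\noindent\emph{Selecting a rule.} The algorithm acts as follows.
\[
\begin{array}{ll}
\tilde s<-1/4: & \text{output }1,\\
-1/4\le\tilde s\le3b/4: & \text{use the endpoint rule},\\
3b/4<\tilde s<s^*-3b/4: & \text{use the middle rule},\\
s^*-3b/4\le\tilde s\le s^*+1/4: & \text{use the reflected endpoint rule},\\
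\tilde s>s^*+1/4: & \text{output }0.
\end{array}
\]
If $\tilde s$ is good, then $s$ lies in the range where the selected action is valid. Conditioning on $\tilde s$ does not affect $(i,\hat s)$. The total error is therefore at most $\eps-\frac1{60q}+O(N^{-4})$, which is below $\eps-1/N$ because $q\le2\sqrt N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
Part (b) is Proposition~\ref{prop:one} with $T=N$. For part (a), let $k=\lceil\sqrt{\log N/\log\log N}\rceil$. If $\eps k<2$, an exact counter meets the bound. Otherwise apply Proposition~\ref{prop:sweep} with $r=\lfloor\eps k\rfloor-1$ and $T=N$. The error is at most $\eps-1/k+N^{-5}\le\eps-1/N$, and the space is at most
\[
(1-\eps)\log N+\frac{2\log N}k+O(k\log k+\log\log N)=(1-\eps)\log N+O\big(\sqrt{\log N\log\log N}\big).\qedhere
\]
\end{proof}

\subsection{From Thresholds to Counting}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:counting}}]
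For the lower bound, let $N'=\lfloor(N-1)/(A^2+1)\rfloor$ and $M=\lfloor A^2N'\rfloor+1$. Given a counter, let $U$ be the set of states whose output is at most $AN'$. This satisfies the conditions of an $(N',M,\eps)$-solution at all times $t\le M+N'$, since $M+N'\le N$. So Theorem~\ref{thm:markov} applies.

For the upper bounds, choose $\lambda\in(0,1]$ so that $\Lambda=1+\lambda$ has $\Lambda^3\le A$. In the proof of Theorem~\ref{thm:upper} we used either an exact counter, which needs no change, or an all-thresholds counter with error at most $\eps-1/N$. In the second case let $T_i=\Lambda^{3i}$ for $i\ge0$, and put $F_{T_i}\equiv1$ if $T_i>N$. The canonical estimate of $t\in[1,N]$ is $T_i$ for the least $i$ with $F_{T_i}(t)=1$. It lies in $[t/\Lambda,\Lambda^3t]$.

To compute it, run in addition an independent clock from Lemma~\ref{lem:clock} with $\gamma=\lambda/4$. This costs $O(\log\log N)$ bits. Output $0$ if $C_t=0$, which happens only for $t=0$. Otherwise find the $i$ with $T_i/\Lambda\le C_t<\Lambda^2T_i$. Output $T_i$ if the rule for $T_i$ returns $1$, and $T_{i+1}$ if it returns $0$. Except with probability $N^{-5}$ we have $t/\Lambda<C_t<\Lambda t$, and then $T_i/\Lambda^2<t<T_{i+1}$. This forces $F_{T_{i'}}(t)=0$ for all $i'<i$ and $F_{T_{i+1}}(t)=1$, so the output is canonical whenever the rule is correct. The total error is at most $\eps$.

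Items (i)--(iii) follow from the three bounds, using $(1-2\eps)^2=1-4\eps(1-\eps)$ and the fact that $\frac{k-1}{2k-1}<\frac12$ for every $k$.
\end{proof}

\section{Proof of Lemma~\ref{lem:balanced}}
\label{sec:balanced}

We first show that the law of $B$ is almost invariant under some nonzero shift. We then deduce the lemma and its application to Shift Finding. Write $\dtv$ for the total variation distance between the laws of two random variables, and put
\[
\zeta=\sqrt{\frac{2\ln(jD)}{\kappa j}}.
\]

\begin{proposition}
\label{prop:period}
In the setting of Lemma~\ref{lem:balanced}, there is an integer $h\ge1$ with $\dtv(B,B+h)\le\zeta$.
\end{proposition}

\begin{proof}
The $X_i$ are independent and $B$ takes at most $jD$ values, so
\[
\sum_{i=1}^jI(X_i;B)\le I(X_1,\dots,X_j;B)\le\ln(jD).
\]
By symmetry, $I(X_j;B)\le\ln(jD)/j$. Let $B'=X_1+\dots+X_{j-1}$, and let $x,x'$ be independent samples from the law of $X_1$. The quantity $I(X_j;B)$ is the average over $x$ of the Kullback--Leibler divergence of $B'+x$ from $B$. Pinsker's inequality and the triangle inequality give
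\[
\bbE_{x,x'}\,\dtv(B'+x,B'+x')^2\le4\,\bbE_x\,\dtv(B'+x,B)^2\le\frac{2\ln(jD)}j.
\]
Since $x\ne x'$ with probability $\kappa$, some pair $x\ne x'$ has $\dtv(B'+x,B'+x')\le\zeta$. Take $h=|x-x'|$. Adding the independent variable $X_j$ to $B'$ and $B'+h$ does not increase their distance.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:balanced}}]
Let $\rho(y)=\bbE F(y+B)$. By Proposition~\ref{prop:period}, $|\rho(y+h)-\rho(y)|\le\zeta$ for all $y$. As $y$ increases through $h\bbZ$, the value $\rho(y)$ starts at $1$ and ends at $0$. Hence $|\rho(y)-\frac12|\le\zeta/2$ for some $y$, and for this $y$,
\[
\Var F(y+B)=\rho(y)(1-\rho(y))\ge(1-\zeta^2)/4.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:shift}}]
Let $P\subseteq\{0,\dots,N\}$ be the set of shifts consistent with the answers so far, and suppose $|P|\ge2$. Take the $X_i$ uniform on $P$, so that $\kappa\ge1/2$, and take $D=N+1$. For a suitable $j=O(\log N)$, Lemma~\ref{lem:balanced} gives $y_0$ with $\Var F(y_0+B)\ge1/8$. The Efron--Stein inequality bounds the variance of a function of independent variables by the sum of its expected variances in each variable separately. Hence
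\[
\frac18\le j\max_{y\in\bbZ}\Var F(y+X_1).
\]
For a maximizing $y$, both values of $F(y+\cdot)$ occur on at least a $1/(8j)$ fraction of $P$. In particular $y+N>N$ and $y<M$, so $y$ is a legal query. Whatever the answer, the query removes at least a $1/(8j)$ fraction of $P$. After $O(j\log N)=O(\log^2N)$ queries only $s$ remains.
\end{proof}

\end{document}
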